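\documentclass[11pt]{article}
\usepackage[letterpaper,margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\CC}{\mathbf{C}}
\newcommand{\KK}{\mathfrak{K}}
\newcommand{\kk}{\mathfrak{k}}
\newcommand{\nn}{\mathfrak{n}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\Et}{\widetilde{\mathcal{E}}}
\newcommand{\Rt}{\widetilde{R}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\by}{\mathbf{y}}
\DeclareMathOperator{\sw}{sw}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Gal}{Gal}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
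\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\begin{document}
\title{Monodromy and genus stability for unit-root $F$-isocrystals over imperfect fields}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The slope filtration of an overconvergent $\mathbf{F}$-isocrystal on a curve gives rise to $p$-adic characters, and hence to towers of curves. Over a finite field, and for integer slopes, Kramer-Miller showed that the ramification breaks and genera in these towers follow an eventually periodic law. He asked whether this persists over other ground fields. We prove that it does over every field $\KK$ of characteristic $p$ with $[\KK:\KK^p]=p^{n-1}<\infty$. For the breaks we need no hypothesis on the slopes. When $\KK$ is imperfect the breaks do not determine the genus, which obeys a new law: it is a combination of $p^{2k}$, $p^k$ and $p^{k(1-1/r)}$ for $1\le r\le n$, with periodic coefficients. Every value of $r$ occurs. The main ingredient is a structure theorem for arbitrary $\Z_p$-extensions whose conductors grow like $p^k$. It says that, after a harmless base change, any $r$ consecutive high layers approximate the Frobenius map to exponential precision.
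\end{abstract}

\section{Introduction}
\subsection{Motivation}
The basic example of a geometric tower in characteristic $p$ is the Igusa tower, which trivializes the unit-root part of the crystalline cohomology of a family of elliptic curves. Its upper ramification breaks at a supersingular point are $(p+1)(p^k-1)/(p-1)$, so the genus of its $k$-th curve is quadratic in $p^k$ (see \cite[\S 12.9]{KatzMazur} and \cite{Gross}). An arbitrary $\Z_p$-tower has no such regularity. Wan \cite[Conjecture 5.2]{Wan} conjectured that all towers coming from geometry do. Kramer-Miller \cite{KM} proved a periodic form of this conjecture for the characters attached to an irreducible overconvergent $\mathbf{F}$-isocrystal with integer slopes.

Both the local and the global theorem of \cite{KM} assume that the ground field $\KK$ is finite, and \cite[\S 1.4]{KM} asks whether they hold for more general fields of characteristic $p$. Imperfect fields appear as soon as the base has dimension greater than one, as residue fields of divisors and as fields of definition of generic fibers. Over such fields the question splits in two. The role of the breaks is played by Kato's Swan conductors. The genus, on the other hand, is computed from the different, and in the presence of inseparable residue extensions the conductors do not determine the different. In this article we determine the growth of both.

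\subsection{Monodromy results}
Throughout, $\KK$ is a field of characteristic $p$ with $[\KK:\KK^p]=p^{n-1}<\infty$. This includes all perfect fields and all their finitely generated extensions. Connections are absolute, as in \cite{KedlayaSwan}, so they include the derivatives along a $p$-basis of $\KK$.

\subsubsection{Local results}
Let $F=\KK((T))$, with $v(T)=1$. Let $L$ be a finite extension of $\Q_p$ and let $\rho:G_F\to\OO_L^\times$ be a continuous character. For real $k\ge0$, let $F_k(\rho)$ be the fixed field of $\{g: v_p(\rho(g)-1)>k\}$. We define
\begin{itemize}
\item $s_k(\rho)$ to be the largest Swan conductor, in the sense of Kato \cite{Kato}, of a character of $\Gal(F_k(\rho)/F)$;
\item $d_k(\rho)$ to be the valuation of the different of $F_k(\rho)/F$.
\end{itemize}
The first is also the last break of the logarithmic filtration of Abbes and Saito \cite{AS,ASmicro}. For perfect $\KK$ it is the last upper break. We say that $\rho$ has \emph{finite monodromy} if the image of inertia is finite.

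Let $M$ be an overconvergent $\mathbf{F}$-isocrystal over $F$ with coefficients in $L$. The associated convergent $\mathbf{F}$-isocrystal has a slope filtration $0=M_0\subset M_1\subset\cdots$, with slopes $\alpha_1<\alpha_2<\cdots$. Let $M_i$ be a proper step and let $\rho_i$ be the character attached to $\det(M_i)$. It is well defined up to an unramified twist.

\begin{theorem}\label{thm:swan}
Assume that $\rho_i$ does not have finite monodromy. There are a rational number $\delta$ with $\alpha_{i+1}-\alpha_i\le\delta\le1$ and an integer $a\ge1$ with the following property. For every $k\ge0$ there are rational numbers $m_k>0$ and $b_k$ such that
\[ s_{k+a\delta j}(\rho_i)=m_kp^{aj}+b_k\qquad\text{for } j\gg0. \]
\end{theorem}

For finite $\KK$ this contains both parts of the local theorem of \cite{KM}, since integer slopes force $\delta=1$. Our main result concerns the different.

\begin{theorem}\label{thm:diff}
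Assume that $L=\Q_p$, that $\alpha_{i+1}-\alpha_i\ge1$ (for example, that the slopes are integers), and that $\rho_i$ does not have finite monodromy. Let $\KK_\infty$ be the residue field of $\bigcup_kF_k(\rho_i)$ and define $r\in\{1,\dots,n\}$ by $[\KK_\infty:\KK_\infty^p]=p^{n-r}$. Then
\[ d_k(\rho_i)=Ap^k+B_k+C_k\,p^{-\lfloor k/r\rfloor}\qquad\text{for integers }k\gg0, \]
where $A\in\Q_{>0}$, and $B_k$ and $C_k$ are periodic sequences of rational numbers.
\end{theorem}

\subsubsection{Global results}
Let $U$ be a smooth geometrically connected curve over $\KK$, with regular compactification $X$. Let $M$ be an $\mathbf{F}$-isocrystal on $U$ with coefficients in $\Q_p$, whose restriction to the local field at each closed point of $X$ is overconvergent. After shrinking $U$ we obtain a slope filtration and characters $\rho_i:\pi_1(U)\to\Z_p^\times$. Let $g_k(\rho_i)$ be the genus, over its field of constants, of the regular projective curve cut out by $\rho_i \bmod p^{k+1}$.

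\begin{theorem}\label{thm:genus}
Assume that $\alpha_{i+1}-\alpha_i\ge1$. Then for $k\gg0$,
\[ g_k(\rho_i)=Ap^{2k}+B_kp^k+\sum_{r=1}^nC_{r,k}\,p^{\,k-\lfloor k/r\rfloor}, \]
where $A\in\Q$, and $B_k$ and the $C_{r,k}$ are rational and periodic in $k$.
\end{theorem}

In particular, for a suitable $a$, the genus $g_{k+aj}(\rho_i)$ is a polynomial in $p^j$ for $j\gg0$. This is the pseudo-stable growth that \cite{KM} establishes over finite fields. For perfect $\KK$ the formula is quadratic in $p^k$. The next example, worked out in Appendix \ref{app}, shows that the additional terms are really present. Thus the quadratic shape in Wan's conjecture does not extend to imperfect fields, even along arithmetic progressions.

\begin{example}\label{ex}
Let $\KK=\overline{\FF}_3(b_1,\dots,b_{n-1})$, and put $T_0=T$ and $T_i=b_iT$. Let $\chi(T)$ be the square of the unit-root character of the Legendre curve with parameter $T-1$, and let $\rho=\prod_{i=0}^{n-1}\chi(T_i)$. At $T=0$ we have $s_k(\rho)=2(3^k-1)$, whatever the value of $n$. However, for $k$ divisible by $n$,
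\[ 2g_k(\rho)-2=A\,9^k-(2n+1)3^k+(2n-1-A)\,3^{k-k/n},\qquad A=\frac{6(3^n-1)}{3^{n+1}-1}. \]
The last coefficient is nonzero because $1<A<2$.
\end{example}

\subsection{Minimal growth and the Frobenius map}
The conductors of a ramified $\Z_p$-extension grow at least like $p^k$. Theorem \ref{thm:diff} rests on the following result about extensions with this minimal rate of growth. It makes no geometric assumption.

\begin{theorem}\label{thm:structure}
Let $F_\infty/F$ be a $\Z_p$-extension with layers $F_k$, such that $F_1/F$ is ramified and the Swan conductors of $F_k/F$ are $O(p^k)$. Assume that the residue field of $F_\infty$ is perfect. Then there is $\epsilon>0$ such that, for $k\gg0$ and every $f\in\OO_{F_k}$, there exists $g\in\OO_{F_{k+n}}$ with
\[ v(f-g^p)\ge\epsilon p^k. \]
\end{theorem}

Since $[F_{k+n}:F_k]=[F_k^{1/p}:F_k]$, this says that $F_{k+n}$ is very close to $F_k^{1/p}$. The hypothesis on the residue field can always be arranged without changing the differents, at the cost of replacing $n$ with $r$ (Lemma \ref{lem:slice}).

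Theorem \ref{thm:structure} implies that $pd_{k+r}-d_k$ changes in a known way under any base change whose different is small compared with $p^k$. We apply this to the Gauss point of a small polydisc. On such a polydisc the lower layers of a geometric tower split, and the remaining layers are given by Artin--Schreier--Witt equations of bounded degree (Proposition \ref{prop:approx}). Their coefficients have the form $\sum_j\mu_jy_j^{p^k}$. This gives a linear recursion for $d_k$.

\subsection{Earlier work and remaining questions}
Besides \cite{KM}, work over finite fields includes the criteria for genus stability of Kosters--Wan \cite{KostersWan} and Wang \cite{Wang}, and Bhatnagar's study \cite{Bhatnagar} of unit-root monodromy on Shimura varieties. The idea that only the first two slopes contribute to the leading term is Kramer-Miller's. The polydiscs are those of Abbes and Saito \cite{AS,ASmicro}. Our two lemmas on overconvergence go back to de Jong \cite{deJong}, and we use them as Tsuzuki \cite{Tsuzuki} and D'Addezio \cite{DAddezio} do. Differents of cyclic extensions with imperfect residue field were studied by Hyodo \cite{Hyodo}, who proved general inequalities for them. Theorem \ref{thm:structure} and Lemma \ref{lem:invariance} are modeled on Scholl's strictly deeply ramified towers \cite{Scholl}, in which closeness to Frobenius is a hypothesis.

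Two cases remain open. We do not treat fields with $[\KK:\KK^p]=\infty$. Also, our results on the different and the genus require $\Q_p$-coefficients and $\delta=1$, as does the genus theorem of \cite{KM}. For $\delta<1$ we only determine the conductors.

\subsection{Outline}
Sections \ref{sec:conv}--\ref{sec:isoc} set up the rings and isocrystals, and \S\ref{sec:ram} collects the ramification theory we need. Theorem \ref{thm:structure} is proved in \S\ref{sec:minimal}. In \S\ref{sec:unitroot} we compute a geometric character on small polydiscs. In \S\ref{sec:stable} we study the sequences that arise from this computation. The main theorems are deduced in \S\ref{sec:main}.

\section{Conventions}\label{sec:conv}
A \emph{local field} is a complete discretely valued field $K$ of characteristic $p$ with $[K:K^p]=p^n<\infty$. We call $n$ its \emph{$p$-degree} and write $\kk(K)$ for its residue field. Finite extensions of local fields are defectless. The ring $\OO_K$ has a $p$-basis with $n$ elements, so $\Omega_{\OO_K}$ is free of rank $n$. We never renormalize the valuation $v$ when passing to an extension or a subfield.

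Let $\Omega_K^{\log}\subset\Omega_K$ be the $\OO_K$-lattice spanned by the forms $d\log f$. For an $l$-form $\omega$ with coefficients in $\overline K$, the \emph{pole order} $o_K(\omega)$ is minus the least valuation of its coordinates in a basis of $\wedge^l\Omega_K^{\log}$. It does not increase when $K$ is enlarged.

For a finite Galois extension $K'/K$ we let $d(K'/K)$ be the valuation of the different. It is the valuation of the discriminant divided by $[K':K]$. Since $\OO_{K'}$ is a flat complete intersection over $\OO_K$, it is also the valuation of the determinant of $\Omega_{\OO_K}\otimes\OO_{K'}\to\Omega_{\OO_{K'}}$. For an extension of valued fields $E/K$, comparing discriminants gives
\begin{equation}\label{eq:basechange}
d(K'E/E)\le d(K'/K),
\end{equation}
with equality if and only if $\OO_{K'}\otimes_{\OO_K}\OO_E$ is integrally closed.

The coefficient field $L$ has uniformizer $\pi$ and residue field $\FF_q\subset\KK$. Slopes are measured by the valuation $v_q$ with $v_q(q)=1$. We replace $L$ with a totally ramified extension so that all slopes lie in $v_q(L^\times)$. The letters $c$ and $\epsilon$ denote positive constants which may change from line to line. For $I\in\N^n$ we write $|I|$ for the sum of its entries.

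\section{Period rings}\label{sec:rings}
\subsection{Witt vectors and partial valuations}
For a perfect $\FF_q$-algebra $R$ put $W_L(R)=W(R)\otimes_{W(\FF_q)}\OO_L$, and let $\sigma$ be its $q$-Frobenius. An element of $W_L(R)[1/p]$ is uniquely a sum $z=\sum_j\pi^j[z_j]$. We call $z_j$ the \emph{digit} of $z$ at level $v_p(\pi^j)$. Suppose that $R$ carries a power-multiplicative norm, written additively as $v$. For $k\in\mathbb R$ and $\nu>0$ define
\[ w_k(z)=\min_{v_p(\pi^j)\le k}v(z_j),\qquad v_\nu(z)=\inf_k\,\bigl(k+\nu w_k(z)\bigr). \]
Both satisfy the ultrametric inequality, and
\[ w_k(zz')\ge\min_{i+j\le k}\bigl(w_i(z)+w_j(z')\bigr),\quad v_\nu(zz')\ge v_\nu(z)+v_\nu(z'),\quad v_\nu(\sigma^{-1}z)=v_{\nu/q}(z). \]
For a matrix we take the minimum over its entries.

\begin{lemma}\label{lem:max}
Let $\xi$ be a row vector and $A$ a square matrix over $W_L(R)$, with $\sigma(\xi)=\xi A$. If $w_k(A)\ge-c(1+k)$ for all $k\ge0$, then the same bound holds for $\xi$.
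\end{lemma}
\begin{proof}
We have $qw_k(\xi)\ge\min_{j\le k}(w_j(\xi)+w_{k-j}(A))$, and we induct on the level $k$. If the minimum occurs at $j=k$, then $(q-1)w_k(\xi)\ge-c$. Otherwise $qw_k(\xi)\ge-c(2+k)$.
\end{proof}

\subsection{Convergent and overconvergent rings}
Let $b_0=T$ and let $b_1,\dots,b_{n-1}$ be a $p$-basis of $\KK$. We use the same symbols for their Teichm\"uller lifts. Put $\Et=W_L(\overline F)[1/p]$. Let $\Et^\dagger$ be the subfield of \emph{overconvergent} elements, namely those with $w_k(z)\ge-c(1+k)$ for some $c$ and all $k\ge0$.

Let $\EE\subset\Et$ be the Amice ring, which is generated by $L$ and the Cohen ring of $F$ containing the $b_i$. Put $\EE^\dagger=\EE\cap\Et^\dagger$, and let $\EE^{un}\subset\Et$ be the completed maximal unramified extension of $\EE$. These three fields are stable under $\sigma$ and carry the derivations $\partial_i=b_i\,\partial/\partial b_i$. On $\EE$, the operators $\binom{\partial}{I}=\prod_i\binom{\partial_i}{I_i}$ do not decrease any $w_k$.

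\subsection{Functions on polydiscs}\label{sub:polydisc}
Let $\CC$ be the completion of $\overline F$. For rational $t>0$, let $D_t$ be the closed polydisc over $\CC$ given by $v(x_i)\ge t$ for $0\le i<n$. There is a ring homomorphism
\begin{equation}\label{eq:taylor}
\tau:F\to\OO(D_t),\qquad f\mapsto\sum_I\binom{\partial}{I}(f)\,x^I,
\end{equation}
which sends $b_i$ to $b_i(1+x_i)$.

Let $R_t$ be the perfection of $\OO(D_t)$. Let $\Rt_t$ be the union of the connected finite \'etale $R_t$-algebras, pointed above the origin. It carries the spectral valuation and an isometric action of $\pi_1(D_t)=\pi_1(\operatorname{Spec}\OO(D_t),0)$. The map $\tau$ extends uniquely to a map $\overline F\to\Rt_t$ whose value at the origin is the inclusion. This extension induces a homomorphism $\pi_1(D_t)\to G_F$. Unless $\tau$ is written, elements of $\overline F$ and $\Et$ are regarded as constant functions. The ring of germs $R_\infty=\bigcup_tR_t$ is strictly henselian and contains every $\Rt_t$.

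Let $\mathcal S\subset\Et[[x]]$ consist of the series $\sum e_Ix^I$ such that $v_p(e_I)$ is bounded below and, for each $k$, we have $w_k(e_I)\ge-c_k(1+|I|)$ for some $c_k$. We put $\sigma(x_i)=x_i^q$ and map $\mathcal S$ to $W_L(R_\infty)[1/p]$ by $x_i\mapsto[x_i]$. Formula \eqref{eq:taylor} also defines a ring homomorphism $\tau_0:\EE^{un}\to\Et[[x]]$. It maps $\EE$ into $\mathcal S$, and therefore maps $\EE^{un}$ into $\mathcal S$ by Hensel's lemma.

\section{Overconvergent $\mathbf{F}$-isocrystals}\label{sec:isoc}
\subsection{Slopes and overconvergence}
A $(\varphi,\nabla)$-module over $\EE^\dagger$, $\EE$ or $\EE^{un}$ is a finite dimensional vector space with a $\sigma$-linear map $\varphi$, whose linearization is bijective, and commuting operators $\nabla_i$. These satisfy the Leibniz rule for $\partial_i$ and the relation $\nabla_i\varphi=q\varphi\nabla_i$. Overconvergent and convergent $\mathbf{F}$-isocrystals over $F$ are $(\varphi,\nabla)$-modules over $\EE^\dagger$ and $\EE$ respectively.

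We recall the standard facts (see \cite{Katz} and \cite[Chapter 14]{KedlayaBook}). Over $\Et$ there is a basis of eigenvectors of $\varphi$ whose eigenvalues are powers of $\pi$. Over $\EE$ there is a filtration by subobjects whose graded pieces are isoclinic, with increasing slopes. The eigenvectors of each graded piece are defined over $\EE^{un}$ and are horizontal.

The next two lemmas are due to de Jong for perfect $\KK$ (cf.\ \cite[Propositions 5.5 and 8.1]{deJong}).

\begin{lemma}\label{lem:dual}
Let $N$ be a $\varphi$-module over $\Et^\dagger$ with nonnegative slopes. Then $N$ has a basis in which the matrix of $\varphi$ is integral. Every linear form $u$ on $N\otimes\Et$ with $u\varphi=\sigma u$ is overconvergent.
\end{lemma}
\begin{proof}
Approximate a basis of eigenvectors $p$-adically by a basis of $N$, and apply Lemma \ref{lem:max}.
\end{proof}

\begin{lemma}\label{lem:irreducible}
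Let $N$ be an irreducible $(\varphi,\nabla)$-module over $\EE^\dagger$, and let $N'\subset N\otimes\EE$ be a nonzero subobject. Then no nonzero element of $N^\vee\otimes\Et^\dagger$ vanishes on $N'$.
\end{lemma}
\begin{proof}
The elements that vanish on $N'$ form a $G_F$-stable subspace. If it is nonzero, its reduced echelon basis provides a nonzero element $u$ with coordinates in $W_L(F^{\mathrm{perf}})[1/p]$. The monomials $b^\gamma$ with $\gamma\in(\Z[1/p]\cap[0,1))^n$ form a basis of $\OO_{F^{\mathrm{perf}}}$ over $\OO_F$. Hence we may write uniquely $u=\sum_\gamma b^\gamma u_\gamma$, with $u_\gamma\in N^\vee\otimes\EE$ and $w_k(u_\gamma)\ge w_k(u)-1$. Each $u_\gamma$ therefore lies in $N^\vee$ and vanishes on $N'$. But the annihilator of $N'$ in $N^\vee$ is a proper subobject, so it is zero.
\end{proof}

\subsection{Local setup}\label{sub:setup}
Let $M$ and $M_i$ be as in the introduction. The smallest slope of $\wedge^{\operatorname{rank}M_i}M$ has multiplicity one. Let $N$ be the irreducible constituent containing this slope, twisted by a constant so that the slope is $0$. There is a horizontal vector $\bv\in N\otimes\EE^{un}$ with $\varphi\bv=\bv$, and $G_F$ acts on $\bv$ through $\rho=\rho_i$.

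Let $\delta\ge\alpha_{i+1}-\alpha_i$ be the next slope of $N$, and let $\ell$ be its multiplicity. If $N$ has rank one, we put $\delta=2$ and $\ell=0$. Choose $\varpi\in L$ with $v_q(\varpi)=\delta$ and put $h=v_p(\varpi)$. Let $\widetilde\bw_1,\dots,\widetilde\bw_\ell\in N\otimes\Et$ be a basis of the $\varpi$-eigenspace of $\varphi$. Let $u_0,u_1,\dots,u_\ell$ be the linear forms dual to $\bv,\widetilde\bw_1,\dots,\widetilde\bw_\ell$ that vanish on the higher slopes.

By Lemma \ref{lem:dual} the form $u_0$ is overconvergent. Let $N_1$ be its kernel in $N\otimes\Et^\dagger$. The same lemma, applied to $\varpi^{-1}\varphi$, shows that $u_1,\dots,u_\ell$ are overconvergent on $N_1$. Choose $\be\in N\otimes\Et^\dagger$ with $u_0(\be)=1$, and put
\[ \by=\varphi\be-\be\in N_1,\qquad y_j=u_j(\by)\in\Et^\dagger,\qquad z_j=-u_j(\be)\qquad(1\le j\le\ell). \]
Since $u_j\varphi=\varpi\sigma u_j$, we have
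\begin{equation}\label{eq:z}
z_j=\sum_{l\ge0}\varpi^l\sigma^l(y_j).
\end{equation}

\begin{corollary}\label{cor:z}
No nontrivial $L$-linear combination of $z_1,\dots,z_\ell$ is overconvergent.
\end{corollary}
\begin{proof}
The same combination of the $u_j$ would be an overconvergent form vanishing on $\bv$, contrary to Lemma \ref{lem:irreducible}.
\end{proof}

\section{Ramification of $p$-adic characters}\label{sec:ram}
\subsection{Swan conductors and differents}
Let $K$ be a local field. For $\ba=(a_0,\dots,a_{k-1})\in W_k(K)$ put
\[ |\ba|=\max_i\{0,-p^{k-1-i}v(a_i)\},\qquad\omega(\ba)=\sum_ia_i^{p^{k-1-i}-1}da_i. \]
The function $|\cdot|$ is ultrametric. The map $\omega$ is additive, kills the image of Frobenius, and takes values in closed forms. We have $o_K(\omega(\ba))\le|\ba|$.

The Swan conductor $\sw(\chi)$ of a character $\chi:G_K\to\Z/p^k$ is the least value of $|\ba|$ as $\ba$ runs over the Artin--Schreier--Witt class of $\chi$. It does not increase when $K$ is enlarged. Kato's theorem (\cite[Theorems 3.2 and 3.7]{Kato}; see also \cite[\S10]{ASmicro}) states that
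\begin{equation}\label{eq:kato}
o_K(\omega(\ba))=|\ba|\qquad\text{if }|\ba|=\sw(\chi)>0.
\end{equation}
Let $\ba^-\in W_{k-1}(K)$ be the truncation of $\ba$, and let $\mathcal C$ be the Cartier operator. Then $|\ba^-|\le|\ba|/p$ and $\mathcal C\omega(\ba)=\omega(\ba^-)$. In particular,
\begin{equation}\label{eq:schmid}
\sw(\chi)\ge p\,\sw(\chi\bmod p^{k-1}).
\end{equation}

The following observation underlies the refined Swan conductor of \cite{KLS}.

\begin{lemma}\label{lem:kls}
Let $\ba$ and $\ba'$ both represent $\chi$, with $|\ba|,|\ba'|\le s$. Then $o_K(\omega(\ba)-\omega(\ba'))\le s/p$. Consequently $\sw(\chi)\le\max\{o_K(\omega(\ba)),s/p\}$.
\end{lemma}
\begin{proof}
Write $\ba-\ba'=\mathrm{Frob}(\mathbf b)-\mathbf b$. Then $|\mathbf b|\le s/p$ and $\omega(\ba)-\omega(\ba')=-\omega(\mathbf b)$. The second claim follows from \eqref{eq:kato}.
\end{proof}

Let $K'=K(y)$, where $y^p-y=a$ and $t=-v(a)>0$ is the Swan conductor. Then $1,y,\dots,y^{p-1}$ is an orthogonal basis of $K'$ over $K$. It follows that $\Omega_{K'}^{\log}$ is spanned by $\Omega_K^{\log}$ and $da/y$, and that $v(\Tr f)\ge v(f)+(1-1/p)t$ for $f\in K'$. Writing $\pi_K$ for a uniformizer of $K$, we also have
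\begin{equation}\label{eq:degp}
d(K'/K)=(1-1/p)t+v(\pi_K)-v(\pi_{K'}).
\end{equation}
This is classical if the ramification index is $p$. Otherwise $\OO_{K'}$ is generated by a multiple of $y$, and one differentiates its minimal polynomial.

\begin{lemma}\label{lem:limit}
Let $K_k$ be the layers of a $\Z_p$-extension of $K$ with $K_1/K$ ramified. If the Swan conductors of $K_k/K$ are $O(p^k)$, then $d(K_k/K)/p^k$ converges to a positive limit.
\end{lemma}
\begin{proof}
Let $t_k=O(p^k)$ be the Swan conductor of $K_k/K_{k-1}$, and put $\Delta_k=(1-1/p)(t_1+\dots+t_k)$. By \eqref{eq:degp} we have $d(K_k/K)=\Delta_k+O(1)$. Write $K_{k+1}=K_k(y)$ as above, and let $\gamma$ generate $\Gal(K_{k+1}/K)$. The element $\gamma y-y$ lies in $K_k$ and has valuation at least $-t_{k+1}/p$. Its trace to $K$ is $\gamma^{p^k}y-y\in\FF_p^\times$. Therefore $t_{k+1}\ge p\Delta_k$, which means that $\Delta_{k+1}\ge p\Delta_k$. So $\Delta_k/p^k$ is nondecreasing and bounded.
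\end{proof}

\subsection{Characters on polydiscs}
\begin{lemma}\label{lem:solve}
For $e\in W_L(\Rt_t)[1/p]$ there is a solution of $\sigma X-X=e$ in the same ring with $w_k(X)\ge w_k(e)$ for all $k$. Any two solutions differ by an element of $L$.
\end{lemma}
\begin{proof}
It suffices to treat $e=[e_0]$. If $v(e_0)>0$, take $X=-\sum_{l\ge0}[e_0]^{q^l}$. Otherwise take any solution in $W_L(\Rt_t)$ and use $qw_k(X)\ge\min\{w_k(X),v(e_0)\}$. The last claim holds because $\Rt_t$ is connected.
\end{proof}

For $e\in W_L(R_t)[1/p]$, the rule $\psi_e(g)=X-gX$ defines a character $\psi_e:\pi_1(D_t)\to L$. It is additive in $e$, and $\psi_{\sigma e}=\psi_e$. Put
\[ \nn_k=\{e\in W_L(\Rt_t)[1/p]:w_k(e)>0\}. \]
This group contains every element with $v_\nu>k$ or $v_p>k$, and $\nn_k\cap L=\{v_p>k\}$. By Lemma \ref{lem:solve},
\begin{equation}\label{eq:negligible}
\sigma X-X\equiv e\bmod\nn_k\quad\Longrightarrow\quad X-gX\equiv\psi_e(g)\bmod\nn_k.
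\end{equation}
In particular, $\psi_e$ is defined modulo $\{v_p>k\}$ as soon as the digits of $e$ up to level $k$ lie in $R_t$.

\begin{lemma}\label{lem:criterion}
Let $e=\sum_{I\notin q\N^n}e_Ix^I\in\mathcal S$, with $w_k(e_I)+t|I|\to\infty$. Then $v_p(\psi_e(g))>k$ for all $g\in\pi_1(D_t)$ if and only if $w_k(e_I)+t|I|>0$ for all $I$.
\end{lemma}
\begin{proof}
Expand each $e_I$ into digits $e_{I,j}$. By \eqref{eq:negligible} we may discard the terms $\pi^j[e_{I,j}x^I]$ of level greater than $k$, and those with $v(e_{I,j})+t|I|>0$. Suppose some term remains. Let $j$ be the least index that occurs, and let $P=\sum e_{I,j}x^I$ be the sum of the remaining terms with this index. Then $\pi^{-j}\psi_e\bmod\pi$ is the character of the cover $X^q-X=P$. The monomials in the formal solution $-\sum_lP^{q^l}$ are distinct and do not tend to zero on $D_t$. Hence this character is nontrivial.
\end{proof}

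\begin{lemma}[cf.\ \cite{ASmicro}]\label{lem:swandisc}
A character $\chi$ of $G_F$ of finite order is trivial on $\pi_1(D_t)$ if and only if $t>\sw(\chi)$.
\end{lemma}
\begin{proof}
A polydisc has no nontrivial cyclic covers of degree prime to $p$. We may therefore assume that $\chi$ is represented by $\ba\in W_k(F)$ with $|\ba|=\sw(\chi)$. On $D_t$ it is represented by
\[ \tau(\ba)-\ba=\sum_iV^i\bigl([a_i]([1+f_i]-1)\bigr),\qquad f_i=\tau(a_i)/a_i-1. \]
Here $v(f_i)\ge t$, and each Witt coordinate of $[1+f_i]-1$ is congruent to $f_i$ modulo $f_i^2$. If $t>|\ba|$, all coordinates of all terms have positive valuation, so $\chi$ is trivial on $\pi_1(D_t)$. If $t=|\ba|$, then after discarding what has positive valuation we are left with $V^{k-1}$ of the linear form $\sum_l\omega(\ba)(\partial_l)x_l$. This gives a nontrivial character by \eqref{eq:kato} and Lemma \ref{lem:criterion}. It remains nontrivial for smaller $t$.
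\end{proof}

\section{Towers with minimal growth}\label{sec:minimal}
In this section we prove Theorem \ref{thm:structure}. Let $\psi:G_F\to\Z_p$ cut out $F_\infty$. We consider fields $K$ with $F^{p^j}\subset K\subset F^{1/p^j}$ for some $j$. Each is a local field of $p$-degree $n$ with $G_K=G_F$. We let $K_k$ be the layers of $\psi$ over $K$, and we let $s_k(K)$ be the Swan conductor of $\psi\bmod p^k$ over $K$. By \eqref{eq:schmid} we may define
\[ s(K)=\lim_ks_k(K)/p^k=\sup_ks_k(K)/p^k. \]
The Frobenius isomorphism gives $s_k(K)=p\,s_k(K^{1/p})$. Thus $s(K)$ is finite and positive, and Lemma \ref{lem:limit} applies to every such $K$.

\subsection{Approximating $p$-th roots}
For valued fields $K$ and $K'$ we write $K\subset_\lambda K'$ if for each $f\in\OO_K$ there is $g\in\OO_{K'}$ with $v(f-g)\ge\lambda$.

\begin{proposition}\label{prop:roots}
Assume that for each $f\in K$ there are $\epsilon>0$ and $g_k\in K_k$ with $v(f^{1/p}-g_k)\ge\epsilon p^k$ for $k\gg0$. Then there is $\epsilon>0$ such that $K_k^{1/p}\subset_{\epsilon p^k}K_{k+n}$ for $k\gg0$.
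\end{proposition}
\begin{proof}
Adjoin the $p$-th roots of a $p$-basis of $\OO_K$ one at a time. This gives a chain of $n$ extensions from $K$ to $K^{1/p}$. Let $E\subset E'=E(\theta)$ be one of them, so that $\theta^p\in K$ and $\OO_{E'}=\OO_E[\theta]$. It suffices to show that $E'_{k-1}\subset_{\epsilon p^k}E_k$.

Let $\theta_k\in E_k$ be a best approximation to $\theta$, and put $\lambda_k=v(\theta-\theta_k)$. The powers $(\theta-\theta_k)^i$ with $0\le i<p$ form an orthogonal basis of $E'_k$ over $E_k$. So the order $\OO_{E_k}[\theta]=\OO_{E_k}\otimes_{\OO_E}\OO_{E'}$ has $\OO_{E_k}$-index of valuation $\binom p2\lambda_k+O(1)$ in $\OO_{E'_k}$. Comparing discriminants gives
\[ d(E_k/E)-d(E'_k/E')=(p-1)\lambda_k+O(1). \]
By Lemma \ref{lem:limit}, the sequence $\lambda_k/p^k$ converges. Its limit is positive by hypothesis, so $\lambda_k-\lambda_{k-1}\ge\epsilon p^k$ for $k\gg0$.

An element of $\OO_{E'_{k-1}}$ is a sum of integral terms $a_i(\theta-\theta_{k-1})^i$ with $a_i\in E_{k-1}$. Replacing $\theta$ with $\theta_k$ moves it into $E_k$, and changes it by an element of valuation at least $\lambda_k-\lambda_{k-1}$.
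\end{proof}

\subsection{The foliation attached to a tower}
Put $s=s(K)$. For each $k$ choose $\ba_k\in W_k(K)$ representing $\psi\bmod p^k$ with $|\ba_k|\le sp^k$, and put $\omega_k=\omega(\ba_k)$. Let $N_0$ be the norm on $\Der(K)$ dual to $o_K$. Like $o_K$, it is written on a logarithmic scale. Define an increasing sequence of norms by
\[ N_k(D)=\max\Bigl\{N_0(D),\ \max_{j\le k}\bigl(-v(\omega_j(D))-sp^{j-1}\bigr)\Bigr\}. \]
By Lemma \ref{lem:kls} these do not depend on the choice of the $\ba_j$. Since $K$ is complete and discretely valued, $N_0$ and $N_k$ have a common orthogonal basis. Let $\mu_1(k)\ge\dots\ge\mu_n(k)\ge0$ be the values of $N_k-N_0$ on this basis. Passing to exterior powers gives
\begin{equation}\label{eq:wedge}
\mu_1(k)+\dots+\mu_i(k)=\max\bigl\{o_K(\omega_{j_1}\wedge\dots\wedge\omega_{j_l})-s(p^{j_1-1}+\dots+p^{j_l-1})\bigr\},
\end{equation}
where the maximum is over $0\le l\le i$ and $j_1,\dots,j_l\le k$.

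The Cartier operator is multiplicative and satisfies $o_K(\mathcal C\omega)\le o_K(\omega)/p$. Moreover $\mathcal C\omega_{j+1}=\omega(\ba_{j+1}^-)$ is an admissible choice for $\omega_j$. Hence the quantity \eqref{eq:wedge} is multiplied by at least $p$ when $k$ increases by one. As it is $O(p^k)$, every $\mu_i(k)/p^k$ converges. We let $r(K)$ be the number of positive limits.

\begin{lemma}\label{lem:full}
If $r(K)=n$, then the hypothesis of Proposition \ref{prop:roots} holds for $K$.
\end{lemma}
\begin{proof}
Let $f\in\OO_K$. The inequality $N_k\ge N_0+\mu_n(k)$ says, dually, that $df=\omega'+\sum_{j\le k}a_j\omega_j$ with $o_K(\omega')\le-\mu_n(k)$ and $v(a_j)\ge sp^{j-1}+\mu_n(k)$. For $j\le k$ the character $\psi\bmod p^j$ is trivial over $K_k$, so $o_{K_k}(\omega_j)\le sp^{j-1}$ by Lemma \ref{lem:kls}. Therefore $o_{K_k}(df)\le-\mu_n(k)$. Expanding $f$ in a $p$-basis of $\OO_{K_k}$, we find $g\in K_k$ with $v(f-g^p)\ge\mu_n(k)$.
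\end{proof}

\begin{lemma}\label{lem:foliation}
There is a field $K'$ with $K^p\subset K'\subset K$, such that $[K:K']=p^{n-r(K)}$ and $s(K')=s(K)$.
\end{lemma}
\begin{proof}
Write $r=r(K)$. We may assume $r<n$. Let $\mathcal N\subset\Der(K)$ be the subspace on which $\limsup_kN_k(D)/p^k\le0$. Since $\mu_r(k)\ge\epsilon p^k$, we have $\dim\mathcal N\le n-r$. We claim that equality holds.

Let $\mathcal N_k$ be spanned by the last $n-r$ vectors of the orthogonal basis for $N_0$ and $N_k$. On $\mathcal N_{k+1}$ we have $N_k-N_0\le\mu_{r+1}(k+1)=o(p^k)$. So for $k\gg0$, a vector $D\in\mathcal N_{k+1}$ differs from its projection to $\mathcal N_k$ by a vector with $N_0\le N_0(D)-\epsilon p^k$. Thus the $\mathcal N_k$ converge to a subspace of dimension $n-r$. For $D$ in the limit there are $D_l\in\mathcal N_l$ with $N_0(D-D_l)\le N_0(D)-\epsilon p^l$. Fix $J\ge0$ with $\epsilon p^J\ge s$ and take $l=k+J$. Then
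\[ N_k(D)\le\max\{N_l(D_l),\ N_0(D-D_l)+sp^k\}\le o(p^k). \]
So $D\in\mathcal N$, which proves the claim.

For a closed form $\omega$ we have
\[ \omega([D,D'])=D\omega(D')-D'\omega(D),\qquad\omega(D^p)=D^{p-1}\omega(D)+(\mathcal C\omega)(D)^p. \]
Applied to the $\omega_k$, these identities show that $\mathcal N$ is closed under brackets and $p$-th powers. By Jacobson's correspondence, $\mathcal N=\Der(K/K')$ for a field $K'\supset K^p$ of index $p^{n-r}$.

The annihilator of $\mathcal N$ in $\Omega_K$ is spanned by the $df$ with $f\in K'$, so it maps to zero in $\Omega_{K'^{1/p}}$. By the definition of $\mathcal N$, the form $\omega_k$ is the sum of an element of this annihilator and a form with pole order at most $sp^{k-1}+o(p^k)$. Lemma \ref{lem:kls} now gives $s(K'^{1/p})\le s/p$, that is, $s(K')\le s$. The reverse inequality holds because $K'\subset K$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:structure}}
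Iterating Lemma \ref{lem:foliation} gives a chain $F=K^{(0)}\supset K^{(1)}\supset\cdots$ along which $s=s(K^{(j)})$ is constant.

Suppose first that $r(K)=n$ for some member $K$ of the chain. By Lemma \ref{lem:full} and Proposition \ref{prop:roots} we have $K_k^{1/p}\subset_{\epsilon p^k}K_{k+n}$. Now $F^{1/p}$ is contained in some $K^{1/p^j}$. Applying this relation $j$ times, we see that each element of $F^{1/p}$ is approximated in $K_k\subset F_k$ to precision $\epsilon p^k$. The theorem then follows from Proposition \ref{prop:roots} applied to $F$.

It remains to rule out the case where $r=\max_jr(K^{(j)})$ is less than $n$. The hypothesis on the residue field passes to each $K^{(j)}$, so we may discard finitely many members of the chain whenever convenient.

\medskip\noindent\emph{Step 1: the chain has large exponent.}
We may assume $r(K^{(0)})=r$. Choose $k$ with $\mu_r(k)>0$ over $K^{(0)}$, and choose $j_1,\dots,j_r\le k$ attaining the maximum in \eqref{eq:wedge} for $i=r$. By Lemma \ref{lem:kls}, the pole order of $\omega_{j_1}\wedge\dots\wedge\omega_{j_r}$ over $K^{(0)}$ is positive and does not depend on the admissible choice of the Witt vectors. We may choose them over any $K^{(j)}$, and there the wedge has pole order at most $rsp^k$. It follows that the maps
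\[ \wedge^r\Omega^{\log}_{K^{(j)}}\longrightarrow\wedge^r\Omega^{\log}_{K^{(0)}} \]
are not divisible by arbitrarily high powers of a uniformizer. Therefore they are not composites of arbitrarily many transition maps that vanish modulo the maximal ideal. So there are arbitrarily large $j_0$ such that $\wedge^r\Omega^{\log}_{K^{(j)}}\to\wedge^r\Omega^{\log}_{K^{(j_0)}}$ is nonzero modulo the maximal ideal for all $j\ge j_0$.

The value group of $K^{(j)}$ contains the number $s_1(K^{(j)})\in(0,sp]$, so these groups stabilize. After renumbering we may assume that they are all equal and that $j_0=0$. Put $\kk_j=\kk(K^{(j)})$. Then $\Omega_{\kk_0/\kk_j}$ has dimension at most $n-r$, so $\kk_0$ is generated over $\kk_j$ by $n-r$ elements. On the other hand, $[\kk_0:\kk_j]\ge p^{j(n-r)}$. Hence the exponent of $\kk_0/\kk_j$ is exactly $j$. So some member $b$ of a $p$-basis of $\kk_0$ satisfies
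\[ b^{p^j}\in\kk_j\setminus\kk_{j+1}\qquad\text{for infinitely many }j. \]

\noindent\emph{Step 2: $b$ is never a $p$-th power.}
Fix $k$. By \eqref{eq:basechange} and \eqref{eq:degp}, the numbers $d(K^{(j)}_k/K^{(j)})$ are nondecreasing in $j$ and bounded. They lie in a discrete group, so they stabilize. The value groups of the $K_k^{(j)}$ stabilize as well. For $j\gg0$ we therefore have $\OO_{K_k^{(j)}}=\OO_{K^{(j)}}\otimes\OO_{K_k^{(j+1)}}$. Reducing modulo a uniformizer of $K_k^{(j+1)}$ gives
\[ \kk(K_k^{(j)})=\kk_j\otimes_{\kk_{j+1}}\kk(K_k^{(j+1)}). \]
In particular $\kk_j\cap\kk(K_k^{(j+1)})=\kk_{j+1}$. If $b$ were a $p$-th power in $\kk(K_k^{(0)})$, then $b^{p^j}$ would lie in this intersection, contrary to Step 1.

Thus $b$ is not a $p$-th power in the residue field of $K^{(0)}_\infty$. This contradicts the assumption that this field is perfect.\qed

\subsection{Removing the hypothesis on the residue field}
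\begin{lemma}\label{lem:slice}
Let $F_\infty/F$ be a $\Z_p$-extension with $F_1/F$ ramified. Write $[\kk(F_\infty):\kk(F_\infty)^p]=p^{n-r}$. There are an integer $k_0$ and a local field $E\supset F_{k_0}$ of $p$-degree $r$ with the following properties.
\begin{enumerate}[label=(\roman*)]
\item For $k\ge k_0$, the extension $EF_k/E$ has the same degree and the same different as $F_k/F_{k_0}$.
\item The residue field of $EF_\infty$ is perfect.
\end{enumerate}
\end{lemma}
\begin{proof}
Lift a $p$-basis of $\kk(F_\infty)$ to $f_1,\dots,f_{n-r}\in\OO_{F_{k_0}}$, for a suitable $k_0$. Let $E$ be the completion of $F_{k_0}(f_1^{1/p^\infty},\dots,f_{n-r}^{1/p^\infty})$. The $f_i$ are $p$-independent in $\kk(F_k)$ for all $k\ge k_0$. Hence $\OO_{F_k}\otimes_{\OO_{F_{k_0}}}\OO_E$ is a discrete valuation ring with the same uniformizer as $\OO_{F_k}$. Both claims follow, the first by \eqref{eq:basechange}.
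\end{proof}

\section{Monodromy of the unit-root subcrystal}\label{sec:unitroot}
We return to the notation of \S\ref{sub:setup}.

\subsection{Pulling back to a polydisc}
Each graded piece of the slope filtration of $N\otimes\EE$ has a lattice stable under $\varphi$ and $\nabla$. Rescaling these lattices gives such a lattice in $N\otimes\EE$. By density it has a basis contained in $N$. We fix this basis, write vectors as columns and linear forms as rows, and scale $\bv$ so that $u_0$ is integral.

Let $A$ be the matrix of $\varphi$, and let $G_I$ be the matrix of $I!\binom{\nabla}{I}$. These matrices are integral. By induction on $|I|$ we have $w_k(G_I)\ge-c(|I|+k)$.

The formal Taylor isomorphism $\sum_I\binom{\nabla}{I}x^I$ identifies $\tau_0^*N$ with the constant module $N\otimes\Et[[x]]$. Transport $\varphi\otimes\sigma$ to $\tau_0^*N$ by this isomorphism. The relation $\nabla_i\varphi=q\varphi\nabla_i$ shows that its matrix is
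\[ A'=\sum_I\tau_0\bigl(A\,\sigma(G_I)\bigr)\frac{X^I}{I!},\qquad X_i=\frac{1+x_i^q}{(1+x_i)^q}-1\in px_i\Z_p[[x_i]]. \]
The coefficient of $x^I$ in $A'$ is integral and satisfies $w_k\ge-c(1+|I|+k)$. So for $t\ge c$ the matrix $A'$ is defined over $W_L(R_t)$, and
\begin{equation}\label{eq:perturb}
w_k(A'-A)\ge t-c(1+k).
\end{equation}

There is a second lift $\tau:\OO_\EE\to W_L(R_t)$, given by the functoriality of Witt vectors. It commutes with $\sigma$ and sends $b_i$ to $b_i[1+x_i]$. Since $\tau\equiv\tau_0\bmod p$, the connection identifies the two pullbacks by a $p$-adically convergent Taylor series, compatibly with Frobenius (see \cite[\S2.1]{Katz}). That is, there is an invertible matrix $P$ over $W_L(R_t)$ with $P(0)=1$ and $PA'=\tau(A)\sigma(P)$. Define $\xi=\tau(u_0)P$. This is a row vector over $W_L(\Rt_t)$, and
\begin{equation}\label{eq:xi}
\sigma(\xi)=\xi A',\qquad\xi(0)=u_0,\qquad g\xi=\rho(g)^{-1}\xi\quad\text{for }g\in\pi_1(D_t).
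\end{equation}

\subsection{The extension between the first two slopes}
Choose $\bw_j\in N\otimes\EE^{un}$ congruent to $\widetilde\bw_j$ modulo $\bv$. Then $\varphi\bw_j=\varpi\bw_j+a_j\bv$ for some $a_j\in\EE^{un}$. The formal Taylor isomorphism sends $\bw_j$ to $\bw_j+\lambda_j\bv$, where $\lambda_j\in\Et[[x]]$ has no constant term. Therefore
\begin{equation}\label{eq:twostep}
A'\sigma(\tau_0\bv)=\tau_0\bv,\qquad A'\sigma(\tau_0\bw_j)=\varpi\,\tau_0\bw_j+a'_j\,\tau_0\bv,\qquad a_j'=a_j+(\sigma-\varpi)\lambda_j.
\end{equation}
The middle equation shows that $a'_j\in\mathcal S$. Define $\theta_j\in\mathcal S$ by the formula $\theta_{j,I}=\sum_{l\ge1}\varpi^{l-1}\sigma^{-l}(a'_{j,q^lI})$ for its coefficients. Then
\[ a'_j=(\sigma-\varpi)\theta_j+\varpi\kappa_j,\qquad\text{where}\quad\kappa_j=\sum_{I\notin q\N^n}\kappa_{j,I}x^I\in\mathcal S. \]

\begin{lemma}\label{lem:germ}
In $W_L(R_\infty)[1/p]$ we have
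\[ \xi(\widetilde\bw_j)\equiv\sum_{l\ge0}\varpi^l\sigma^{-l}(\kappa_j)\mod(x_0,\dots,x_{n-1}). \]
\end{lemma}
\begin{proof}
By \eqref{eq:xi} and \eqref{eq:twostep}, the element $\xi(\tau_0\bv)$ is fixed by $\sigma$. It therefore equals its value $1$ at the origin. Similarly, $\zeta=\xi(\tau_0\bw_j)$ satisfies $(\sigma-\varpi)\zeta=a_j'$. The unique solution of this equation is $\zeta=\theta_j+\sum_{l\ge1}\varpi^l\sigma^{-l}(\kappa_j)$. In particular $u_0(\bw_j)=\theta_j(0)$. Hence $\widetilde\bw_j=\bw_j-\theta_j(0)\bv$ is the constant term of $\tau_0\bw_j-\theta_j\tau_0\bv$. Now apply $\xi$, and note that $\kappa_j$ has no constant term.
\end{proof}

\begin{lemma}\label{lem:kappa}
If $\ell>0$, then some $\kappa_j$ is nonzero.
\end{lemma}
\begin{proof}
Suppose that all $\kappa_j$ vanish. The map $\sigma-\varpi$ is injective on formal series without constant term, so $\lambda_j=\theta_j-\theta_j(0)$ has bounded coefficients. Adding a multiple of $\bv$ to $\bw_j$ preserves this property and changes $a_j$ by an arbitrary element of $(\sigma-\varpi)\EE^{un}$. By successive approximation we may assume that either $a_j=0$, or the leading digit of $a_j$ is not a $q$-th power in $F^{\mathrm{sep}}$.

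Applying the Taylor isomorphism to $\varphi\bw_j=\varpi\bw_j+a_j\bv$ gives
\[ \tau_0(a_j)-a_j=\lambda_j^\sigma\bigl((1+x)^q-1\bigr)-\varpi\lambda_j, \]
where $\lambda_j^\sigma$ is obtained by applying $\sigma$ to the coefficients. If $\lambda_j\ne0$, the leading $\pi$-adic term of the right side is a nonzero series in the $x_i^q$. If $a_j\ne0$, the leading term of the left side is not such a series. Hence $a_j=\lambda_j=0$.

Thus the $\widetilde\bw_j$ are horizontal and defined over $\EE^{un}$. Their span is Galois stable, so it descends to a nonzero subobject of $N\otimes\EE$. The overconvergent form $u_0$ vanishes on this subobject, contrary to Lemma \ref{lem:irreducible}.
\end{proof}

\subsection{The leading term}
\begin{proposition}\label{prop:approx}
Put $e_m=\sum_{j=1}^\ell\kappa_j\,\sigma^m(z_j)$. There is a constant $c$ with the following properties.
\begin{enumerate}[label=(\roman*)]
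\item If $t\ge cq^m$ and $g\in\pi_1(D_t)$, then $v_p(\rho(g)-1)\ge hm-c$.
\item For each $k\ge1$ there is $m_0$ such that, for $m\ge m_0$, $t\ge ckq^m$ and $g\in\pi_1(D_t)$,
\[ v_p\bigl(\varpi^{-m}(\rho(g)-1)-\psi_{e_m}(g)\bigr)>k. \]
\end{enumerate}
\end{proposition}
\begin{proof}
Put $\eta=\xi(A'-A)A^{-1}$. By \eqref{eq:perturb} and Lemma \ref{lem:max}, there is $\nu>0$ such that
\[ v_{\nu'}(\xi)\ge-c,\qquad v_{\nu'}(\eta)\ge\nu't-c\qquad\text{for }0<\nu'\le\nu\text{ and }t\ge c. \]
By Lemma \ref{lem:dual}, the matrix of $\varphi$ on $N_1$ in a suitable basis is $\varpi B$, with $B$ integral and overconvergent. After shrinking $\nu$ we have $v_\nu(\sigma^{-l}B)\ge-cq^{-l}$ for $l\ge0$. Multiplying these estimates gives
\[ v_{\nu/q^l}(\varphi^l\by)\ge hl-c. \]

For $\mathbf n\in N\otimes\Et$, equation \eqref{eq:xi} reads $\sigma(\xi(\mathbf n))=\xi(\varphi\mathbf n)+\eta(\varphi\mathbf n)$. Put $Y=\xi(\be)$. Applying this equation to $\be,\by,\varphi\by,\dots,\varphi^{m-1}\by$ gives
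\begin{equation}\label{eq:recursion}
\sigma Y-Y=\sigma^{-m}\bigl(\xi(\varphi^m\by)\bigr)+\eta(\varphi\be)+\sum_{l=1}^m\sigma^{-l}\bigl(\eta(\varphi^l\by)\bigr).
\end{equation}
Assume that $\nu t/q^m\ge h$. Then $\nu t/q^l+hl\ge\nu t/q^m+hm$ for $0\le l\le m$. So the terms involving $\eta$ satisfy
\begin{equation}\label{eq:error}
v_\nu\ge hm+\nu t/q^m-c,
\end{equation}
while the first term on the right satisfies $v_\nu\ge hm-c$.

By Lemma \ref{lem:solve}, the element $Y$ differs from a constant by an element with $v_\nu\ge hm-c$. Evaluating at the origin, where $Y=1$, we obtain $v_\nu(Y-1)\ge hm-c$. Now \eqref{eq:xi} gives
\[ \rho(g)-1=(Y-gY)-(\rho(g)-1)(gY-1). \]
This proves (i). It also shows that $\rho(g)-1$ and $Y-gY$ differ by an element with $v_\nu\ge2hm-c$.

To prove (ii), fix $k$ and work modulo $\nn_{hm+k}$, with $m$ large. For $t\ge ckq^m$ the terms of \eqref{eq:recursion} involving $\eta$ disappear, by \eqref{eq:error}. The components of $\varpi^{-m}\varphi^m\by$ along the slopes greater than $\delta$ tend to zero $p$-adically. Hence
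\[ \sigma Y-Y\equiv\varpi^m\sum_j\sigma^{-m}\bigl(\xi(\widetilde\bw_j)\bigr)y_j. \]
We substitute Lemma \ref{lem:germ} into this congruence. The error in that lemma is a sum of terms $x_if$, where $f\in W_L(R_\infty)[1/p]$ does not depend on $m$ or $k$. Only the digits of $f$ up to level $k+c$ matter. For large $t$ they lie in $R_t$ and have valuation at least $-c_k$. After truncating $f$ we thus have
\[ v_\nu\bigl(\sigma^{-m}(x_if)\,y_j\bigr)\ge\nu(t-c_k)/q^m-c. \]
This exceeds $k$ once the constant in (ii) is large enough and $m\ge m_0$. So
\[ \sigma Y-Y\equiv\varpi^m\sum_j\sum_{l\ge0}\varpi^l\sigma^{-m-l}(\kappa_j)\,y_j. \]
Applying $\sigma^{m+l}$ to the term with index $l$ does not change the associated character. By \eqref{eq:z}, it turns the right side into $\varpi^me_m$. Now (ii) follows from \eqref{eq:negligible}.
\end{proof}

\section{Stable sequences}\label{sec:stable}
\subsection{Valuations of Frobenius sequences}
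\begin{definition}
A sequence in $\Q\cup\{\pm\infty\}$, indexed by $m$, is \emph{stable} if on each residue class modulo some integer it is eventually constant or eventually of the form $Ap^m+B$ with $A,B\in\Q$. A \emph{Frobenius sequence} over a local field $K$ is a sequence $m\mapsto\sum_j\mu_jy_j^{p^m}$, where the sum is finite and $\mu_j,y_j\in\overline K$.
\end{definition}

The Frobenius sequences form a ring. The order relation between two stable sequences is eventually periodic. In particular, the minimum of two stable sequences is stable.

\begin{lemma}\label{lem:zeros}
In any field of characteristic $p$, the set of $m$ with $\sum_j\mu_jy_j^{p^m}=0$ is eventually periodic.
\end{lemma}
\begin{proof}
We may work in a finitely generated field $\kk$, so that $\FF=\bigcap_m\kk^{p^m}$ is finite. Write $\mu_j=\sum_ic_{ij}\lambda_i$, where $c_{ij}\in\FF$ and the $\lambda_i$ are linearly independent over $\FF$. The $\kk$-spans of the spaces of linear relations among the $\lambda_i$ over $\kk^{p^m}$ decrease with $m$, so they stabilize. The reduced echelon basis of the limit is defined over $\FF$, so the limit is zero. Thus for $m\gg0$ the sum vanishes if and only if $\sum_jc_{ij}^{p^{-m}}y_j=0$ for all $i$. This condition is periodic in $m$.
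\end{proof}

\begin{lemma}\label{lem:twoscale}
The valuations of a Frobenius sequence form a stable sequence.
\end{lemma}
\begin{proof}
The $\mu_j$ and $y_j$ lie in a finite extension $\kk((u))$ of $K$. Let $\mu^{(i)}$ and $y^{(l)}$ be the vectors formed by their coefficients of $u^i$ and $u^l$. Then
\[ \sum_j\mu_jy_j^{p^m}=\sum_{i,l}c_{i,l}(m)\,u^{lp^m+i},\qquad c_{i,l}(m)=\sum_j\mu_j^{(i)}\bigl(y_j^{(l)}\bigr)^{p^m}. \]
Choose $H$ so that these vectors vanish for indices less than $-H$, and so that those with index at most $H$ span the same spaces as all the $\mu^{(i)}$ and all the $y^{(l)}$, respectively. If some $c_{i,l}(m)$ is nonzero, then the lexicographically least such pair $(l,i)$ lies in $[-H,H]^2$. For $p^m>2H$ the valuation is then $(lp^m+i)v(u)$. By Lemma \ref{lem:zeros}, this pair is eventually periodic in $m$.
\end{proof}

\subsection{Differents at a Gauss point}
Let $\mathbf K$ be the completion of $\CC(X_1,\dots,X_r)$ for the Gauss valuation. The generalized stability theorem \cite[Theorem 1.1]{Kuhlmann} says that a rational function field over an algebraically closed valued field of any rank, with its Gauss valuation, is defectless. Its value group is divisible. Hence the integral closure of its valuation ring in a finite \'etale algebra is finite free, with reduced special fiber. Conversely, a finite free order with reduced special fiber is integrally closed.

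The same holds for $\mathbf K$ and its finite extensions. Their residue fields are function fields in $r$ variables, and their rings of integers have $p$-bases with $r$ elements. So the description of the different in \S\ref{sec:conv} applies to them.

\begin{lemma}\label{lem:gauss}
Let $\ba_m\in W_l(\CC[X])$ be Witt vectors of a fixed length $l$. Assume that their entries have bounded degree, and that the coefficients of these entries are Frobenius sequences. Let $\mathbf K_m/\mathbf K$ be the cyclic extension defined by $\ba_m$. Then $d(\mathbf K_m/\mathbf K)$ is a stable sequence.
\end{lemma}
\begin{proof}
Let $y$ be the tuple of coefficients of such a Witt vector, with entries in an arbitrary algebraically closed valued field $C$ of characteristic $p$. It defines an \'etale $C(X)$-algebra of rank $p^l$. Consider the following statement about $y$ and an element $\gamma$ of the value group:
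\begin{quote}
the algebra has a basis, whose coordinates are rational functions of degree at most $H$, which spans an order with reduced special fiber and with discriminant of valuation $p^l\gamma$.
\end{quote}
For fixed $H$ this is a first-order statement. Indeed, the special fiber is reduced if and only if the $p$-th powers of the basis are linearly independent over the $p$-th powers in the residue field, and this is a rank condition.

By the stability theorem, every $y$ satisfies the statement for some $H$ and some $\gamma$. By the compactness theorem, a single $H$ works for all $y$. Therefore the different $\gamma$ is a definable function of $y$.

Algebraically closed valued fields admit quantifier elimination \cite[Theorem 2.1.1]{HHM}. So the space of all $y$ is divided into finitely many pieces by conditions $v(P(y))\le v(Q(y))$, and on each piece $\gamma$ is a rational multiple of some $v(P(y))-v(Q(y))$. Here the $P$ and $Q$ are polynomials over $\FF_p$. Now apply Lemma \ref{lem:twoscale}.
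\end{proof}

Let $K$ be a finite extension of $\mathbf K$ that contains a local field $E$ of $p$-degree $r$. We define $d(K/E)$ to be the valuation of the determinant of $\Omega_{\OO_E}\otimes\OO_K\to\Omega_{\OO_K}$. With this definition $d$ is still additive in towers. Let $T\in E$ have valuation one.

\begin{lemma}\label{lem:invariance}
Let $E'/E$ be Galois of degree $p^r$, and put $K'=KE'$. Let $\lambda$ be a positive integer such that $\OO_E\subset\OO_{E'}^p+T^{2p\lambda}\OO_{E'}$ and $d(K/E)<p\lambda$. Then $d(K'/E')=d(K/E)/p$.
\end{lemma}
\begin{proof}
The image of $\Omega_{\OO_E}$ lies in $T^{2p\lambda}\Omega_{\OO_{E'}}$, and $T^{p\lambda}$ kills $\Omega_{\OO_K/\OO_E}$. So the image of $\Omega_{\OO_K}$ lies in $T^{p\lambda}\Omega_{\OO_{K'}}$. Expanding in a $p$-basis, we obtain inclusions
\[ \OO_K/T^{p\lambda}\ \subset\ \OO_{K'}^p/T^{p\lambda}\ \subset\ \OO_{K'}/T^{p\lambda}. \]
The last ring is free of rank $p^r$ over the second, and free of rank at most $p^r$ over the first. Hence the first two rings are equal. In other words, Frobenius induces an isomorphism $\OO_{K'}/T^\lambda\cong\OO_K/T^{p\lambda}$. For the same reason, it restricts to an isomorphism $\OO_{E'}/T^\lambda\cong\OO_E/T^{p\lambda}$.

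These isomorphisms identify $\Omega_{\OO_{K'}/\OO_{E'}}/T^\lambda$ with $\Omega_{\OO_K/\OO_E}/T^{p\lambda}$, and they multiply valuations by $p$. The Fitting ideal of the latter module is nonzero and has valuation $d(K/E)$. Comparing Fitting ideals proves the lemma.
\end{proof}

\section{Main results}\label{sec:main}
\subsection{Local results}
\begin{proof}[Proof of Theorem \ref{thm:swan}]
Write $s_k=s_k(\rho)$. By Proposition \ref{prop:approx}(i) and Lemma \ref{lem:swandisc} we have $s_k=O(p^{k/\delta})$. On the other hand, some $\Z_p$-valued component of $\log\rho$ is ramified, so $s_k\ge\epsilon p^k$ for $k\gg0$ by \eqref{eq:schmid}. Hence $\delta\le1$. In particular $\ell>0$.

Let $e_{m,I}=\sum_j\kappa_{j,I}\sigma^m(z_j)$ be the coefficient of $x^I$ in $e_m$. Fix $k\ge1$. By Proposition \ref{prop:approx}(ii) and Lemmas \ref{lem:criterion} and \ref{lem:swandisc}, for $m\gg0$ we have
\begin{equation}\label{eq:breaks}
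\max\{s_{hm+k},\,ckq^m\}=\max\Bigl\{\max_I\frac{-w_k(e_{m,I})}{|I|},\ ckq^m\Bigr\}.
\end{equation}
Since $w_k(e_{m,I})\ge-c_k(|I|+q^m)$, only a fixed finite set of $I$ matters. Each digit of $e_{m,I}$ is a fixed polynomial in $p$-power roots of the digits of the $\kappa_{j,I}$ and of the $\sigma^m(z_j)$. It therefore has the form $\sum_j\mu_jy_j^{q^m}$. By Lemma \ref{lem:twoscale}, the right side of \eqref{eq:breaks} is eventually of the form $Aq^m+B$ on each residue class modulo some integer.

We claim that $\liminf_ms_{hm}/q^m>0$. By Lemma \ref{lem:kappa} we may fix $I$ such that some $\kappa_{j,I}$ is nonzero. Write $e_{m,I}=\sum_{j=1}^{\ell'}\mu_j\sigma^m(z'_j)$, where the $\mu_j\in\Et$ are linearly independent over $L$ and the $z'_j$ are nontrivial $L$-linear combinations of the $z_j$. Since $L$ is the fixed field of $\sigma$, the square matrix $(\sigma^{-l}\mu_j)$ with $0\le l<\ell'$ is invertible. So there are $\beta_l\in\Et$, independent of $m$, with
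\[ \sigma^m(z_1')=\sum_{l<\ell'}\beta_l\,\sigma^{-l}(e_{m+l,I}). \]
Suppose that the claim fails. Then for each $k$ there are arbitrarily large $m$ with $s_{h(m+\ell)+k}\le q^m$. For these $m$, equation \eqref{eq:breaks} gives $w_k(\sigma^{-l}e_{m+l,I})\ge-ck|I|q^m$ for $l<\ell'$. Hence
\[ q^mw_{k-c}(z_1')\ge-ck|I|q^m-c_k. \]
Dividing by $q^m$ and letting $m\to\infty$, we get $w_{k-c}(z_1')\ge-ck|I|$ for all $k$. So $z_1'$ is overconvergent, contrary to Corollary \ref{cor:z}. This proves the claim.

Now let $k_0\ge0$ and take $k=k_0+hj$. By the claim, $s_{hm+k}\ge\epsilon q^{m+j}$ for $m\gg0$. This exceeds $ckq^m$ if $j$ is large. The left side of \eqref{eq:breaks} is then $s_{hm+k}$. So $s_{k_0+hm}$ is eventually of the form $Aq^m+B$, with $A>0$, on each residue class modulo some integer. Only finitely many $k_0\in[0,h)$ give different sequences, so there is a common period. Since $h=\delta\,v_p(q)$, this is the theorem.
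\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:diff}]
Here $q=p$. By Theorem \ref{thm:swan} we have $\delta=1$ and $s_k(\rho)=O(p^k)$, and we take $\varpi=p$. Beyond some layer, the fields $F_k(\rho)$ form a $\Z_p$-extension whose first step is ramified. Let $E$ be the field given by Lemma \ref{lem:slice}, and put $E_k=EF_k(\rho)$ and $d_k=d(E_k/E)$. The difference $d_k(\rho)-d_k$ is eventually constant, so it suffices to study $d_k$. By Theorem \ref{thm:structure} there is $\epsilon>0$ such that, for $k\gg0$,
\begin{equation}\label{eq:frobeniuslike}
\OO_{E_k}\subset\OO_{E_{k+r}}^p+T^{2p\lambda_k}\OO_{E_{k+r}},\qquad\lambda_k=\lfloor\epsilon p^k\rfloor.
\end{equation}

\noindent\emph{Step 1: passage to a Gauss point.}
Take the constant $c$ of Proposition \ref{prop:approx} to be an integer. Fix $J\ge1$ with $2rc(J+r)<\epsilon p^J$. For large $m$ put
\[ k=m+J,\qquad t=c(J+r)p^m. \]
Apply the construction of \S\ref{sub:polydisc} to $E$. We obtain an $r$-dimensional polydisc $D'_t$ over the completed algebraic closure of $E$, with coordinates $x'$, and a map $\tau':E\to\OO(D_t')$. Let $\mathbf K$ be the Gauss field in the variables $X=x'/T^t$. We regard $E$ as a valued subfield of $\mathbf K$ by means of $\tau'$. Then $d(\mathbf K/E)=rt+v(\pi_E)$.

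Put $\mathbf K_k=\mathbf KE_k$. By additivity and \eqref{eq:basechange},
\[ d(\mathbf K_k/E_k)=d(\mathbf K_k/\mathbf K)+d(\mathbf K/E)-d_k\le d(\mathbf K/E)<p\lambda_k. \]
By \eqref{eq:frobeniuslike}, Lemma \ref{lem:invariance} applies and gives $p\,d(\mathbf K_{k+r}/E_{k+r})=d(\mathbf K_k/E_k)$. Equivalently,
\begin{equation}\label{eq:key}
pd_{k+r}-d_k=p\,d(\mathbf K_{k+r}/\mathbf K)-d(\mathbf K_k/\mathbf K)+(p-1)\,d(\mathbf K/E).
\end{equation}

\noindent\emph{Step 2: the right side of \eqref{eq:key} is stable in $m$.}
This is clear for the last term. The restriction of $\tau'$ to $F$ is $\tau$ followed by the substitution $x_i=\tau'(b_i)/b_i-1$. These are power series in $x'$ over $\OO_E$ without constant term, so they map $D'_t$ to $D_t$. By Proposition \ref{prop:approx}(ii), for $0\le j\le r$ the extension $\mathbf K_{k+j}/\mathbf K$ is cut out by the pullback of $\psi_{e_m}$ modulo $\{v_p>J+j\}$. If $L$ was enlarged, we apply a $\Z_p$-linear projection $\OO_L\to\Z_p$ to $e_m$, so that we deal with ordinary Witt vectors.

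The digits of $e_{m,I}$ up to level $J+r$ have valuation at least $-c'(|I|+p^m)$, for some $c'$ independent of $m$. By \eqref{eq:negligible} we may therefore discard all $I$ outside a fixed finite set. For the same reason, we may truncate the series $x_i(x')$ at a fixed degree. After multiplying by a fixed power of $p$, we are left with a Witt vector of fixed length whose entries are polynomials in $X$ of bounded degree. Their coefficients are Frobenius sequences over $E$, because this holds for the digits of the $e_{m,I}$ and for $T^t=(T^{c(J+r)})^{p^m}$. So Lemma \ref{lem:gauss} applies.

\medskip\noindent\emph{Step 3: solving the recursion.}
We have shown that $pd_{k+r}-d_k=A_k'p^k+B_k'$ for $k\gg0$, where $A'_k$ and $B'_k$ are periodic and rational. The shift operator on sequences of a given period has only roots of unity as eigenvalues. So there are periodic rational sequences $A_k$ and $B_k$ with
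\[ p^{r+1}A_{k+r}-A_k=A'_k,\qquad pB_{k+r}-B_k=B_k'. \]
The remainder $d_k-A_kp^k-B_k$ is divided by $p$ when $k$ increases by $r$. It is therefore $C_kp^{-\lfloor k/r\rfloor}$, where $C_k$ has period $r$. Finally, $A_k$ is a positive constant by Lemma \ref{lem:limit}.
\end{proof}

\subsection{Global results}
\begin{proof}[Proof of Theorem \ref{thm:genus}]
If $\rho_i$ has finite image on the geometric fundamental group, then the tower eventually consists of separable constant extensions. In this case $g_k(\rho_i)$ is eventually constant.

Otherwise the fields of constants stabilize, and the geometric degree of the $k$-th curve over $X$ is $c_0p^k$ for $k\gg0$, with $c_0\in\Q$. The Riemann--Hurwitz formula for regular curves gives
\[ 2g_k(\rho_i)-2=c_0p^k\Bigl(2g(X)-2+\sum_{x\in X\setminus U}\deg(x)\,d_k(\rho_i|_{G_{F_x}})\Bigr). \]
Each local field $F_x$ has $p$-degree $n$. If the monodromy at $x$ is finite, the corresponding term of the sum is eventually constant. The other terms are given by Theorem \ref{thm:diff}.
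\end{proof}

\appendix
\section{Products of Igusa towers}\label{app}
We verify Example \ref{ex}. Let $p=3$. The Hasse invariant of the Legendre curve with parameter $T-1$ has a single simple zero, at $T=0$. The bad fibers are potentially multiplicative. Hence $\chi$ takes values in $1+3\Z_3$ and is ramified only at $T=0$. There it is totally ramified, with $s_k=2(3^k-1)$ for $k\ge1$ (see \cite[\S12.9]{KatzMazur}). The character $\rho$ is the unit-root character of a tensor product of the first cohomology groups of elliptic curves. This $\mathbf{F}$-isocrystal has integer slopes.

Choose $\ba_k(T)\in W_k(\overline\FF_3((T)))$ representing $\chi\bmod3^{k+1}$, with $|\ba_k|=s_k$. Then $\sum_i\ba_k(T_i)$ represents $\rho\bmod3^{k+1}$. By \eqref{eq:kato}, its form $\omega_k$ is, up to a unit and terms of smaller pole order, equal to $T^{-s_k}\eta_k$, where
\[ \eta_k=\sum_{i=0}^{n-1}(T_i/T)^{-s_k}\,d\log T_i. \]
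In particular $s_k(\rho)=s_k$, by Lemma \ref{lem:kls}. For $k\le0$ we define $\eta_k$ by the same formula, with $k$ in place of $s_k$. Any $n$ of the $\eta_k$ form a basis of $\Omega_F^{\log}$, because their determinant is a nonzero generalized Vandermonde determinant in the $b_i$. Define
\[ A_k=0\quad(k\le0),\qquad A_k=\tfrac23s_k+\tfrac13A_{k-n}\quad(k\ge1). \]
This sequence is nondecreasing, and $A_k<s_{k+1}/3$ for $k\ge0$.

Write $F_k=F_k(\rho)$. We claim that, over the integers of $\overline F$, the lattice $\Omega^{\log}_{F_k}$ has a basis
\[ T^{-A_j}\eta_j'\qquad(k-n<j\le k), \]
where $\eta'_j$ is congruent to $\eta_j$ modulo the maximal ideal. This is clear for $k=0$. Assume that it holds for $k$.

The coefficient of $\eta'_{k+1-n}$ in $\eta_{k+1}$ is a unit. Therefore
\[ o_{F_k}(\omega_{k+1})=s_{k+1}-A_{k+1-n}>s_{k+1}/3. \]
Write $F_{k+1}=F_k(y)$ with $y^3-y=a$, where $t_{k+1}=-v(a)$ is minimal. Lemma \ref{lem:kls} gives $o_{F_k}(da-\omega_{k+1})\le s_{k+1}/3$. By \eqref{eq:kato} we conclude that
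\[ t_{k+1}=s_{k+1}-A_{k+1-n}. \]
Moreover, $o_F(da-\omega_{k+1})\le s_{k+1}/3+A_k<s_{k+1}$. So $da/y$ is a unit times $T^{-A_{k+1}}\eta_{k+1}'$, with $\eta_{k+1}'$ congruent to $\eta_{k+1}$. This form and $\Omega^{\log}_{F_k}$ span $\Omega^{\log}_{F_{k+1}}$, and the basis vector with index $k+1-n$ has become redundant. This proves the claim.

The value group of $F_k$ is generated by $1$ and the numbers $t_j/3=s_j-A_j$ for $j\le k$. Since $3\nmid s_j$, it is $3^{-\lceil k/n\rceil}\Z$. Summing \eqref{eq:degp} over the layers, we get
\[ d_k(\rho)=A_k+A_{k-1}+\dots+A_{k-n+1}+1-3^{-\lceil k/n\rceil}. \]
Consequently, for $k\ge0$,
\[ 3d_{k+n}(\rho)-d_k(\rho)=2(s_{k+1}+\dots+s_{k+n})+2=6(3^n-1)3^k-4n+2. \]
As $d_0(\rho)=0$, for $k$ divisible by $n$ this gives
\[ d_k(\rho)=A\,3^k+1-2n+(2n-1-A)3^{-k/n}, \]
with $A$ as in Example \ref{ex}. The Riemann--Hurwitz formula $2g_k(\rho)-2=3^k(d_k(\rho)-2)$ completes the computation.

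\end{document}
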